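\documentclass[11pt]{article}

\usepackage[letterpaper,centering,margin=1.3in]{geometry}
\usepackage{mathptmx}
\usepackage[shortlabels]{enumitem}
\usepackage{eucal}
\usepackage[all]{xy}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, urlcolor=blue, citecolor=black}

\renewcommand{\phi}{\varphi}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmK}{\mathrm{K}}
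\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Post}{\mathrm{Post}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Connective spectra, Morita classes, and the realization problem for Lawvere theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}
\begin{abstract}
\noindent
Bohmann and Szymik showed that the higher algebraic K-theory of a Lawvere theory is unchanged by passage to matrix theories, but that it can vary within a Morita equivalence class. We determine exactly how it can vary, by characterizing the sets of spectra that arise from a Morita class. Matrix theories impose the only constraint. In particular, every non-empty set of connected infinite loop spaces is the set of higher K-theories of one Morita class. We also show that every connective spectrum with cyclic~$\pi_0$ is the K-theory of a Lawvere theory whose finitely generated projective models are free, and that idempotent completion can induce arbitrary maps on K-theory.
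\end{abstract}

The algebraic K-theory spectrum~$\rmK(T)$ of a Lawvere theory~$T$ is built from the finitely generated free models of~$T$ and their isomorphisms. Its zero component~$\Omega^\infty_0\rmK(T)$ carries the stable homology of the automorphism groups of these models. Bohmann and Szymik~\cite{BS} introduced this invariant and studied how it behaves under Morita equivalence, that is, under equivalences between categories of models. They proved that the infinite loop space~$\Omega^\infty_0\rmK(T)$ does not change when~$T$ is replaced by a matrix theory~$\rmM_n(T)$. They also proved that it is not a Morita invariant: the Morita class of Boolean algebras consists of the theories~$\Post_v$ of Post algebras, and~$\rmK_m(\Post_v)\cong\pi_m(\bbS)[1/v]$ for~$m\geqslant1$.

In these examples the failure is mild, as the higher K-groups of any two of the theories agree once an integer is inverted. One could therefore hope that some part of the K-theory depends only on the Morita class. In this paper, we settle the matter by describing all sets of spectra that a Morita class can produce. Given a connective spectrum~$X$ and a subgroup~$H$ of~$\pi_0X$, we write~$X|H$ for the connective spectrum whose infinite loop space is the union of the components of~$\Omega^\infty X$ that lie in~$H$. Spectra and infinite loop spaces are considered up to equivalence.

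\begin{theoremABC}\label{thmABC:classification}
Let~$\mathcal X$ be a non-empty set of spectra. There is a Lawvere theory~$T$ with
\[
\mathcal X=\{\,\rmK(S)\mid S\text{ is Morita equivalent to }T\,\}
\]
if and only if the following two conditions hold.
\begin{enumerate}[label=\normalfont(\arabic*),nosep]
\item Every~$X$ in~$\mathcal X$ is connective, and~$\pi_0X$ is cyclic.
\item If~$X$ is in~$\mathcal X$ and~$H\leqslant\pi_0X$ has finite index, then~$X|H$ is in~$\mathcal X$.
\end{enumerate}
\end{theoremABC}

The first condition holds by the definition of K-theory, and the second accounts for the matrix theories. The content of the theorem is that there are no others. Both conditions are satisfied by any set of connected spectra, and this gives the following result.

\begin{theoremABC}\label{thmABC:higher}
Every non-empty set of connected infinite loop spaces is the set of all spaces~$\Omega^\infty_0\rmK(S)$, where~$S$ runs through the members of a single Morita class.
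\end{theoremABC}

Thus no non-constant invariant of higher K-theory is Morita invariant. This applies, for instance, to the rational K-groups and to the stable homology with coefficients in a field.

Theorem~\ref{thmABC:classification} includes an answer to the question of which spectra are K-theory spectra of Lawvere theories in the first place. Here we can say more.

\begin{theoremABC}\label{thmABC:free}
Every connective spectrum with cyclic~$\pi_0$ is the K-theory of a Lawvere theory all of whose finitely generated projective models are free.
\end{theoremABC}

There is an evident way to force Morita invariance: replace the free models by the category~$\bfP$ of finitely generated projective models. For rings, the comparison map~$\rmK(T)\to\rmK(\bfP)$ is an isomorphism on higher homotopy groups. For Lawvere theories, it can be anything.

\begin{theoremABC}\label{thmABC:projective}
Let~$Y$ be a connective spectrum, and let~$(f_i\colon X_i\to Y)$ be a non-empty family of maps from connective spectra with cyclic~$\pi_0$. There are Morita equivalent Lawvere theories~$T^i$, with common category~$\bfP$ of finitely generated projective models, and equivalences~$\rmK(T^i)\simeq X_i$ and~$\rmK(\bfP)\simeq Y$ that identify the comparison maps with the~$f_i$.
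\end{theoremABC}

The prototype of such realization results is Thomason's theorem~\cite{Thomason} that every connective spectrum comes from a symmetric monoidal category. See~\cite{Mandell} for another proof,~\cite{FK} for groupoids, and~\cite{RSW} for an analog for stable~$\infty$--categories. These results do not apply here, because our monoidal structure has to be the categorical sum, and our groupoid has to consist of \emph{all} isomorphisms. The spectra previously realized by Lawvere theories come in particular families, among them the K-theories of rings, the spectra~$\Sigma^\infty_+\rmB G$, and the Moore spectra of Szymik and Wahl~\cite{SW}; see~\cite{BS, BS:assembly}. In the neighboring subject of ample groupoids, which have K-theory spectra by Li's work~\cite{Li}, Ma, Wu, Wu, and Zhao~\cite{MWWZ} have recently realized the homology groups of all connected countable complexes. Like theirs, our construction uses the Kan--Thurston theorem~\cite{KT}. We name the sources of the other ideas where they enter.

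{\bf Outline.} Section~\ref{sec:theories} fixes notation and collects what we need about K-theory and Morita classes. Section~\ref{sec:scissors} introduces scissors categories and their extensions, and Section~\ref{sec:realization} uses them to realize all connective spectra. In Section~\ref{sec:retracts}, we make the non-initial objects of such a category retracts of one another without creating isomorphisms. In Section~\ref{sec:Kurosh}, we remove unwanted retracts without changing the homology of the automorphism groups. Section~\ref{sec:proofs} combines these three constructions to prove the theorems above.


\section{Lawvere theories and algebraic K-theory}\label{sec:theories}

We follow the conventions of~\cite{BS}. Categories other than those of sets, models, or sheaves are essentially small. We write~$+$ for the categorical sum,~$0$ for an initial object, and~$rA$ for the sum of~$r$ copies of~$A$. A Lawvere theory~$T$ is given by its category~$\bfF_T$ of finitely generated free models~$T_r=rT_1$. Its category~$\bfM_T$ of models consists of the presheaves on~$\bfF_T$ that send finite sums to products. Every object~$A$ of a category~$\bfC$ with finite sums defines a Lawvere theory~$\rmT(\bfC,A)$, whose morphisms from the~$r$--th to the~$s$--th free model are the morphisms~$rA\to sA$ in~$\bfC$. For example, we have~$\rmM_n(T)=\rmT(\bfF_T,T_n)$.

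The groupoid~$\bfC^\times$ of isomorphisms in~$\bfC$ is symmetric monoidal under sum, so that~$\rmB\bfC^\times$ is an~$\rmE_\infty$--monoid. Its group completion is the connective spectrum~$\rmK(\bfC)$, and~$\rmK(T)=\rmK(\bfF_T)$. Group completion is a left adjoint from the~$\infty$--category of~$\rmE_\infty$--monoids to that of connective spectra~\cite{Segal, GGN}. The functor~$\rmK$ preserves finite products and filtered colimits of categories along sum-preserving functors, and it takes sums of functors to sums of maps. Let~$\iota\colon\rmB\bfC^\times\to\Omega^\infty\rmK(\bfC)$ be the canonical map. We use the following known results.

\begin{enumerate}[label=\normalfont(F\arabic*)]
\item\label{F:gc} The homology of~$\Omega^\infty_0\rmK(\bfC)$ is~$\colim_A\rmH_*(\Aut(A))$, where the colimit is taken over the translation category of the monoid of isomorphism classes~\cite{McDS}.
\item\label{F:acyclic} Suppose that every object of~$\bfC$ is a summand of~$V$. The mapping telescope of the self-map~$+V$ of~$\rmB\bfC^\times$ admits a map to~$\Omega^\infty\rmK(\bfC)$ that is given by~$\iota-r[V]$ on the~$r$--th stage and that has acyclic homotopy fibers~\cite{McDS, RW}.
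\item\label{F:free} If~$\bfC$ is the category of finite families of objects of a groupoid~$\bfG$, that is, its free completion under finite sums, then~$\rmB\bfC^\times$ is the free~$\rmE_\infty$--monoid on~$\rmB\bfG$, and~$\rmK(\bfC)\simeq\Sigma^\infty_+\rmB\bfG$; see~\cite{Segal}.
\item\label{F:KT} Every space receives a homology equivalence from the classifying space of a groupoid, and every group embeds in an acyclic group~\cite{KT, BDH}.
\end{enumerate}

The next lemma is a form of the usual cofinality theorem.

\begin{lemma}\label{lem:cofinal}
Let~$\Phi\colon\bfC\to\bfD$ be a sum-preserving functor that is injective on isomorphism classes and induces homology isomorphisms~$\Aut(A)\to\Aut(\Phi A)$ for all~$A$. If every object of~$\bfD$ is a summand of some~$\Phi A$, then~$\rmK_m(\Phi)$ is injective for~$m=0$ and bijective for~$m\geqslant1$.
\end{lemma}

\begin{proof}
Suppose that~$\Phi A+B\cong\Phi A'+B$. After enlarging~$B$, we can assume~$B=\Phi A''$, and then~$A+A''\cong A'+A''$. This proves injectivity on~$\rmK_0$. The last hypothesis also implies that the colimit in~\ref{F:gc} for~$\bfD$ can be taken over the translation category for~$\bfC$. Therefore, the map of zero components is a homology equivalence of connected H-spaces, and so it is an equivalence.
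\end{proof}

\begin{corollary}\label{cor:cofinal}
If every object of~$\bfC$ is a summand of a multiple of~$A$, then we have an equivalence~$\rmK(\rmT(\bfC,A))\simeq\rmK(\bfC)|\bbZ[A]$. In particular, we have~$\rmK(\rmM_n(T))\simeq\rmK(T)|n\rmK_0(T)$.
\end{corollary}

Let us call an object~$A$ a \emph{generator} if every object is a retract of a multiple of~$A$. We will use the following standard description of Morita classes.

\begin{lemma}\label{lem:Morita}
Let~$\bfF$ be a category with finite sums in which idempotents split. Suppose that there are non-initial objects, and that all of them are generators. Then the theories~$\rmT(\bfF,A)$ with~$A$ non-initial are, up to isomorphism, precisely the members of one Morita class, and~$\bfF$ is equivalent to their category of finitely generated projective models.
\end{lemma}

\begin{proof}
The category~$\bfF$ is the idempotent completion of the category of finitely generated free models of each of these theories. Hence their models are the presheaves on~$\bfF$ that send finite sums to products, and the finitely generated projective ones are the representables. The latter are characterized among all models by the property that mapping out of them preserves sifted colimits~\cite{ARV}. An equivalence from some~$\bfM_S$ to this category of models therefore sends~$S_1$ to an object~$A$ of~$\bfF$, and~$S\cong\rmT(\bfF,A)$. If~$A$ were initial, all~$S$--models would be singletons, and all objects of~$\bfF$ would be initial.
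\end{proof}


\section{Scissors categories and their extensions}\label{sec:scissors}

In this section, we set up a class of categories whose K-theory can be modified at will. In a category with finite sums, an \emph{inclusion} is a morphism~$A\to B$ that is part of a sum decomposition~$B=A+A'$. A morphism is a \emph{piecewise inclusion} if its source is a finite sum of objects on each of which it is an inclusion.

\begin{definition}
A \emph{scissors category} is a category with finite sums that satisfies the following axioms.
\begin{enumerate}[label=\normalfont(S\arabic*),nosep]
\item Inclusions are monomorphisms. If a morphism~$Z\to A_1+A_2$ factors through both~$A_1$ and~$A_2$, then~$Z$ is initial.
\item Every morphism~$Z\to A_1+A_2$ is of the form~$f_1+f_2$ for a decomposition~$Z=Z_1+Z_2$.
\item Every morphism is a piecewise inclusion.
\end{enumerate}
\end{definition}

The first two axioms say that the category is \emph{extensive}~\cite{CLW}. We use the basic properties of extensive categories freely. The summands of an object form a Boolean algebra; in particular, complements are unique. The summand~$Z_k$ in~(S2) is the preimage of~$A_k$, and sum-preserving functors between extensive categories preserve such preimages. An object that maps to~$0$ is initial.

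\begin{example}\label{ex:scissors}
The finite families of objects of a groupoid form a scissors category. In any extensive category, the piecewise inclusions are closed under composition, as one sees by taking preimages of the pieces. They form a scissors category with the same sums and the same isomorphisms.
\end{example}

An \emph{ideal} in a scissors category~$\bfC$ is a full subcategory~$\bfI$ that is closed under finite sums and summands, up to isomorphism. We treat fully faithful functors as inclusions of subcategories. The union of a chain of scissors categories, each an ideal in the later ones, is a scissors category that contains all of them as ideals.

Given an ideal~$\bfI$, we call a summand \emph{large} if its complement lies in~$\bfI$. Finite intersections of large summands are large. By~(S3), so are their preimages. We can therefore define a category~$\bfC/\bfI$ that has the same objects as~$\bfC$ and whose morphisms are the \emph{germs}
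\[
(\bfC/\bfI)(A,B)=\colim_{A'\subseteq A\text{ large}}\bfC(A',B).
\]

\begin{lemma}\label{lem:quotient}
The quotient~$\bfC/\bfI$ is a scissors category, the functor~$\bfC\to\bfC/\bfI$ preserves finite sums, and an object becomes initial if and only if it lies in~$\bfI$. Every isomorphism in~$\bfC/\bfI$ is the germ of an isomorphism between large summands. Consequently, sum decompositions lift from~$\bfC/\bfI$ to~$\bfC$, and a morphism whose germ is an inclusion is an inclusion on a large summand.
\end{lemma}

\begin{proof}
The large summands of~$A_1+A_2$ are the sums of large summands of the~$A_k$, so that sums are preserved. An object has a germ of a morphism to~$0$ if and only if~$0$ is a large summand of it. The three axioms follow by applying those of~$\bfC$ to representatives of germs. Suppose that~$f$ and~$g$ represent mutually inverse germs between~$A$ and~$B$. Choose large summands~$A'$ and~$B'$ on which~$gf$ and~$fg$, respectively, are defined and equal to the identity. Then~$f$ and~$g$ restrict to inverse isomorphisms between the large summands~$A'\cap f^{-1}B'$ and~$B'\cap g^{-1}A'$. The consequences follow by applying this to an isomorphism~$A_1+A_2\to B$ in~$\bfC/\bfI$.
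\end{proof}

The following is a variant of Zakharevich's localization theorem for assemblers~\cite{Zakharevich} and of the excision theorem of Corti\~nas and Li for ample groupoids~\cite{CL}. We include a proof for our setting.

\begin{proposition}\label{prop:localization}
There is a natural cofiber sequence~$\rmK(\bfI)\to\rmK(\bfC)\to\rmK(\bfC/\bfI)$ of spectra.
\end{proposition}

\begin{proof}
It suffices to show that~$\rmB(\bfC/\bfI)^\times$ is the cofiber of~$\rmB\bfI^\times\to\rmB\bfC^\times$ in~$\rmE_\infty$--monoids. That cofiber is the realization of the bar construction~$[n]\mapsto\rmB\bfC^\times\times(\rmB\bfI^\times)^n$. Let~$\bfW$ be the subcategory of~$\bfC$ formed by the inclusions with complement in~$\bfI$. As complements are unique, taking partial sums identifies~$\bfC^\times\times(\bfI^\times)^n$ with the groupoid of chains~$A_0\to\dots\to A_n$ in~$\bfW$. Hence the realization is~$\rmB\bfW$. This identification is natural in the pair~$(\bfC,\bfI)$. By comparing with the pair~$(\bfC/\bfI,0)$, we see that the canonical map from the cofiber is induced by the functor~$q\colon\bfW\to(\bfC/\bfI)^\times$.

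Fix an object~$B$. By Lemma~\ref{lem:quotient}, each object of the comma category~$q/B$ receives a morphism from every sufficiently small large summand of~$B$. Two parallel morphisms in~$q/B$ have the same germ, so that they agree on a large summand. Thus~$q/B$ is cofiltered, and~$q$ is a homotopy equivalence by Quillen's Theorem~A~\cite{Quillen}.
\end{proof}

We now adapt two classical devices: the cone and suspension of a ring~\cite{Wagoner}, and Busby's description of extensions of operator algebras as pullbacks~\cite{Busby}.

Let~$\bfC$ be a scissors category, and let~$\kappa$ be an infinite cardinal that bounds its number of isomorphism classes. The presheaves on~$\bfC$ that send finite sums to products are the sheaves for the topology of finite sum decompositions. They form a topos, so that arbitrary sums of them are disjoint and stable under pullback. The Yoneda embedding into this topos preserves finite sums. Summands of representables are representable: a decomposition of~$A$ as a sheaf is the preimage decomposition for a morphism~$A\to A+A$, and~(S2) applies to that morphism. It follows that the sums of at most~$\kappa$ representables are closed under summands and form an extensive category. Let~$\bfC_\kappa$ be the scissors category of piecewise inclusions between them. It contains~$\bfC$ as an ideal, and we set
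\[
\bfQ=\bfC_\kappa/\bfC.
\]
Let~$V$ be the sum of~$\kappa$ copies of each isomorphism type in~$\bfC$. Then~$A+V\cong V$ for all objects~$A$ of~$\bfC_\kappa$ or~$\bfQ$. We write~$S\cdot A$ for the sum of copies of~$A$ indexed by a set~$S$. The natural isomorphism~$A+\bbN\cdot A\cong\bbN\cdot A$ shows that the identity of~$\rmK(\bfC_\kappa)$ is null. Hence we have~$\rmK(\bfC_\kappa)\simeq0$, and the connecting map
\[
\partial\colon\rmK(\bfQ)\longrightarrow\Sigma\rmK(\bfC)
\]
is an equivalence.

Given a scissors category~$\bfD$ and a sum-preserving functor~$\beta\colon\bfD\to\bfQ$, we define
\[
\bfC[\beta]=\bfC_\kappa\times_{\bfQ}\bfD.
\]
The objects are the triples~$(A,d,\phi)$ with~$\phi\colon A\to\beta d$ an isomorphism in~$\bfQ$, and the morphisms are the pairs that are compatible with these isomorphisms. We often omit~$\phi$.

\begin{proposition}\label{prop:extension}
The category~$\bfC[\beta]$ is a scissors category that contains~$\bfC$ as an ideal, and there is a cofiber sequence
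\[
\rmK(\bfC)\longrightarrow\rmK(\bfC[\beta])\longrightarrow\rmK(\bfD)\xrightarrow{\ \partial\circ\rmK(\beta)\ }\Sigma\rmK(\bfC).
\]
\end{proposition}

\begin{proof}
Sums are formed componentwise, and this gives~(S1). Decompositions of~$A$ and~$d$ that correspond under~$\phi$ define a decomposition of~$(A,d,\phi)$. This applies to preimage decompositions and gives~(S2). It also shows that a morphism is an inclusion if both components are, because complements in~$\bfQ$ are unique.

For~(S3), consider a morphism~$(f,g)$ with source~$(A,d)$. By Lemma~\ref{lem:quotient}, every decomposition of~$d$ lifts to one of~$(A,d)$, and so we can assume that~$g$ is an inclusion. Then the germ of~$f$ is an inclusion, so that~$f$ is an inclusion on a large summand~$A'$. We have~$(A,d)=(A',d)+(A'',0)$ with~$A''$ in~$\bfC$. The morphism is an inclusion on the first summand, and on the second it is a piecewise inclusion because~$f$ is.

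The objects~$(A,d)$ with~$d$ initial form an ideal equivalent to~$\bfC$. The large summands of~$(A,d)$ are the~$(A',d)$ with~$A'$ large. Therefore, the set of germs from~$(A,d)$ to~$(B,e)$ is
\[
\colim_{A'}\ \bfC_\kappa(A',B)\times_{\bfQ(A,B)}\bfD(d,e)=\bfD(d,e).
\]
Every~$d$ lifts to~$(\beta d,d,\id)$, and so the projection~$\bfC[\beta]/\bfC\to\bfD$ is an equivalence. The other projection is a map of pairs~$(\bfC[\beta],\bfC)\to(\bfC_\kappa,\bfC)$ that induces~$\beta$ on the quotients. The claim now follows from Proposition~\ref{prop:localization} and its naturality.
\end{proof}


\section{Realization of connective spectra}\label{sec:realization}

The goal of this section is to realize any map out of the K-theory of a scissors category by the inclusion of an ideal. We keep the notation~$\bfC$,~$\bfQ$, and~$V$ from above, and we begin by producing enough functors into~$\bfQ$.

\begin{lemma}\label{lem:enough}
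Let~$\delta\colon Z\to\rmK(\bfQ)$ be a map from a connective spectrum. There are a scissors category~$\bfD$, a sum-preserving functor~$\beta\colon\bfD\to\bfQ$, and a map~$u\colon\rmK(\bfD)\to Z$ that is surjective on homotopy groups and satisfies~$\delta u\simeq\rmK(\beta)$.
\end{lemma}

\begin{proof}
We apply~\ref{F:acyclic} to~$\bfQ$ and~$V$. Since~$V+V\cong V$, we have~$[V]=0$, so that the map from the telescope is homotopic to~$\iota$ on each stage. Let~$Y_r$ be the homotopy pullback of the~$r$--th stage along~$\Omega^\infty\delta$. The telescope of the~$Y_r$ is the pullback of the whole telescope. Its map to~$\Omega^\infty Z$ has acyclic homotopy fibers, and so it is a stable equivalence. The counit~$\Sigma^\infty_+\Omega^\infty Z\to Z$ is surjective on homotopy groups, because~$Z$ is connective. It follows that~$\Sigma^\infty_+Y\to Z$ is surjective on homotopy groups for~$Y=\coprod_rY_r$.

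By~\ref{F:KT}, there is a homology equivalence~$\rmB\bfG\to Y$ for some groupoid~$\bfG$. We get a homotopy commutative square
\[
\xymatrix{
\rmB\bfG\ar[r]^-a\ar[d]_b&\rmB\bfQ^\times\ar[d]^\iota\\
\Omega^\infty Z\ar[r]_-{\Omega^\infty\delta}&\Omega^\infty\rmK(\bfQ)
}
\]
in which the adjoint~$u\colon\Sigma^\infty_+\rmB\bfG\to Z$ of~$b$ is surjective on homotopy groups. As a map between classifying spaces of groupoids, the map~$a$ is homotopic to one induced by a functor. Let~$\bfD$ be the category of finite families in~$\bfG$, and let~$\beta$ be the sum-preserving extension of that functor. By~\ref{F:free}, we have~$\rmK(\bfD)\simeq\Sigma^\infty_+\rmB\bfG$, and~$\rmK(\beta)$ is the adjoint of~$\iota a$, which is~$\delta u$.
\end{proof}

We call an object \emph{universal} if it is not initial and has every object as a summand.

\begin{theorem}\label{thm:realization}
Let~$\bfC$ be a scissors category, and let~$f\colon\rmK(\bfC)\to X$ be a map to a connective spectrum. There is a scissors category~$\bfC'$ that contains~$\bfC$ as an ideal such that~$f$ extends to an equivalence~$\rmK(\bfC')\to X$, and such that every element of~$\pi_0X$ is the class of a universal object of~$\bfC'$.
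\end{theorem}

\begin{proof}
Let~$Z$ be the cofiber of~$f$. It is connective, and we apply Lemma~\ref{lem:enough} to its connecting map~$Z\to\Sigma\rmK(\bfC)\simeq\rmK(\bfQ)$. By Proposition~\ref{prop:extension}, passing to fibers over~$\Sigma\rmK(\bfC)$ gives a map
\[
\xymatrix{
\rmK(\bfC)\ar[r]\ar@{=}[d]&\rmK(\bfC[\beta])\ar[r]\ar[d]^{f_1}&\rmK(\bfD)\ar[r]\ar[d]^u&\Sigma\rmK(\bfC)\ar@{=}[d]\\
\rmK(\bfC)\ar[r]_-f&X\ar[r]&Z\ar[r]&\Sigma\rmK(\bfC)
}
\]
of cofiber sequences whose middle square is a homotopy pushout. The cofiber~$Z_1$ of~$f_1$ is therefore the cofiber of~$u$, and the natural map~$Z\to Z_1$ is zero on homotopy groups. We repeat this with~$f_1$ in place of~$f$, and so on. The result is a chain of ideals whose K-theory spectra map compatibly to~$X$, with cofibers~$Z\to Z_1\to Z_2\to\cdots$. All these maps are zero on homotopy groups. Hence the K-theory of the union maps to~$X$ by an equivalence.

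It remains to add universal objects, and we can now assume that~$f$ is an equivalence. Let~$\bfD$ be the category of sets of cardinality at most~$\kappa$ and piecewise injections. The countable sum argument gives~$\rmK(\bfD)\simeq0$. Let~$\beta\colon\bfD\to\bfQ$ be the functor~$S\mapsto S\cdot V$, and set~$\bfC'=\bfC[\beta]$. Then~$\rmK(\bfC)\to\rmK(\bfC')$ is an equivalence by Proposition~\ref{prop:extension}.

The formula~$\sigma(S)=(S\cdot V,S,\id)$ defines a sum-preserving functor~$\bfD\to\bfC'$. The object~$W=\sigma(\kappa)$ is not initial, and~$W+W\cong W$. Given any object~$(A,S,\phi)$, we represent~$\phi$ by an isomorphism between large summands. This decomposes the object into a summand of~$\sigma(S)$ and an object of~$\bfC$, and the latter is a summand of~$\sigma(\text{point})$. Thus~$W$ is universal. Finally, every class has the form~$[A]-[B]$. If~$W\cong B+B'$, then it is the class of the universal object~$A+B'+W$, because~$[W]=0$.
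\end{proof}

Starting from the trivial category, we see that every connective spectrum is the K-theory of a scissors category. Together with Corollary~\ref{cor:cofinal}, this already realizes every connective spectrum with cyclic~$\pi_0$ by a Lawvere theory. The next two sections provide the control over its Morita class.


\section{Retractions without new isomorphisms}\label{sec:retracts}

K-theory sees only the isomorphisms, whereas Morita equivalence depends on retractions. In this section, we exploit that difference. The construction is modeled on Bruck's embedding of an arbitrary semigroup into a simple monoid~\cite{Bruck}. We need a concrete representation first.

\begin{lemma}\label{lem:points}
Every scissors category~$\bfC$ admits a faithful functor~$U$ to sets that preserves finite sums and takes non-initial objects to infinite sets.
\end{lemma}

\begin{proof}
For an object~$B$ and an ultrafilter~$\mathcal U$ in its Boolean algebra of summands, the functor~$A\mapsto\colim_{B'\in\mathcal U}\bfC(B',A)$ preserves finite sums by~(S1) and~(S2). Let~$U$ be the disjoint union of countably many copies of each of these functors, with~$B$ in a skeleton. A non-initial object has an ultrafilter, and the identity defines an element of the corresponding colimit. If~$f$ and~$g$ are distinct parallel morphisms, the summands on which they agree form a proper Boolean ideal. Any ultrafilter disjoint from it separates~$f$ from~$g$.
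\end{proof}

\begin{theorem}\label{thm:retracts}
Let~$\bfC$ be a scissors category with a universal object~$W$. There are a category~$\bfD$ with finite sums and a sum-preserving functor~$\bfC\to\bfD$ such that~$\bfC^\times\to\bfD^\times$ is an isomorphism, and such that any two non-initial objects of~$\bfD$ are retracts of each other.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:points} to regard objects and morphisms of~$\bfC$ as sets and maps, and we drop~$U$ from the notation. The Boolean operations on summands and their preimages become the set-theoretic ones. For an object~$A$, let~$\widetilde A$ be the set of sequences~$(x_0,x_1,\dots)$ with~$x_0\in A$ and~$x_m\in W$ for~$m\geqslant1$. A \emph{box of depth~$k$} in~$\widetilde A$ is a subset given by conditions~$x_0\in A_0,\dots,x_k\in A_k$, where~$A_0$ is a summand of~$A$ and the other~$A_m$ are summands of~$W$. A map from this box to~$\widetilde B$ is \emph{elementary of type~$(k,l)$} if it has the form
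\[
(x_0,x_1,\dots)\longmapsto(c_0,\dots,c_{l-1},\,g(x_k),\,x_{k+1},\,x_{k+2},\dots).
\]
Here the~$c_m$ are constants, and~$g$ is a morphism of~$\bfC$ from~$A_k$ to~$B$ if~$l=0$, and from~$A_k$ to~$W$ if~$l>0$. The category~$\bfD$ has the same objects as~$\bfC$. A morphism~$A\to B$ is a map~$\widetilde A\to\widetilde B$ that is elementary on each box of some finite partition of~$\widetilde A$ into boxes.

To see that these maps compose, let~$e$ be as displayed, and let~$e'$ be elementary of type~$(k',l')$ on a box~$(B_0,\dots,B_{k'})$ in~$\widetilde B$, with morphism~$g'$. If the domain of~$e'e$ is not empty, there are three cases.
\begin{itemize}[nosep]
\item If~$k'<l$, the domain is the box of~$e$, and~$e'e$ has type~$(k,l'+l-k')$, with morphism~$g$.
\item If~$k'=l$, the domain is the box~$(A_0,\dots,A_{k-1},g^{-1}B_l)$, and~$e'e$ has type~$(k,l')$, with morphism~$g'g$.
\item If~$k'>l$, the domain is the box~$(A_0,\dots,A_{k-1},g^{-1}B_l,B_{l+1},\dots,B_{k'})$, and~$e'e$ has type~$(k+k'-l,l')$, with morphism~$g'$.
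\end{itemize}
Thus~$\bfD$ is a category. The morphisms of~$\bfC$ act on the coordinate~$x_0$, and this defines a faithful functor~$\bfC\to\bfD$. It preserves finite sums, since the set of sequences for~$A+B$ is~$\widetilde A\sqcup\widetilde B$, and every box in it splits into a box in~$\widetilde A$ and a box in~$\widetilde B$.

Let~$f$ be an isomorphism in~$\bfD$, with inverse~$h$. An elementary map on a non-empty box of positive depth ignores the coordinate~$x_0$, which takes infinitely many values, and so it is not injective. Hence all non-empty boxes for~$f$ and~$h$ have depth~$0$. In particular, the zeroth coordinate of~$h(y)$ depends only on~$y_0$. If~$f$ had type~$(0,l)$ with~$l>0$ on a non-empty box, then~$f(x)_0$ would be constant there, and so would be~$x_0=h(f(x))_0$, which is absurd. Thus~$f$ has type~$(0,0)$ on all of its non-empty boxes, which means that it comes from~$\bfC$. The same holds for~$h$, so that~$f$ is an isomorphism in~$\bfC$.

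Finally, let~$A$ be non-initial, and choose~$c\in A$. The morphisms
\[
W\to A,\quad(x_0,x_1,\dots)\mapsto(c,x_0,x_1,\dots),\qquad
A\to W,\quad(x_0,x_1,\dots)\mapsto(x_1,x_2,\dots)
\]
exhibit~$W$ as a retract of~$A$. Conversely, we have~$W\cong A+A'$, and the first of these morphisms restricts to a morphism~$A'\to A$. Hence~$A$ is a retract of~$W$.
\end{proof}


\section{Resolutions without unwanted retracts}\label{sec:Kurosh}

The categories constructed so far have many auxiliary objects, and each of these contributes a theory to the Morita class. In this section, we remove all objects but the sums of a prescribed family. It is not enough to pass to a full subcategory, because the other objects return as retracts. Instead, we build a new category by free constructions, in the spirit of Bergman's work on rings with prescribed projective modules~\cite{Bergman}.

Let~$I$ be a non-empty set. An \emph{$I$--sorted theory}~$T$ is given by a category~$\bfF_T$ whose objects are the finite words in~$I$, each word being the sum of its letters. Models are defined as before. They are families of sets indexed by~$I$, equipped with operations, and we identify the words with the finitely generated free models. Such theories can be presented by operations and equations; see~\cite{ARV}.

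\begin{theorem}\label{thm:resolution}
Let~$\bfD$ be a category with finite sums, and let~$(P_i)_{i\in I}$ be a non-empty family of non-initial objects that are retracts of one another. There are an~$I$--sorted theory, with category~$\bfF$, and a sum-preserving functor~$\Phi\colon\bfF\to\bfD$ with~$\Phi(i)=P_i$ that have the following properties.
\begin{enumerate}[label=\normalfont(\arabic*),nosep]
\item Idempotents split in~$\bfF$. The non-initial objects are the non-empty words, and they are all generators.
\item The functor~$\Phi$ is injective on isomorphism classes, and~$\Aut(A)\to\Aut(\Phi A)$ is a homology isomorphism for all~$A$.
\end{enumerate}
\end{theorem}

We control the idempotents through a property that is patterned on Kurosh's subalgebra theorem for free products of non-associative algebras~\cite{Kurosh}.

\begin{definition}
An~$I$--sorted theory is a \emph{Kurosh theory} if every sum~$M=\coprod_\lambda N_\lambda$ of free models, of arbitrary ranks, has the following properties.
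\begin{enumerate}[label=\normalfont(K\arabic*),nosep]
\item The maps~$N_\lambda\to M$ are injective, and their images are pairwise disjoint.
\item Every submodel~$B$ of~$M$ is free, and~$B=R+\coprod_\lambda(B\cap N_\lambda)$ for some submodel~$R$.
\end{enumerate}
\end{definition}

By~(K1), the initial model of a Kurosh theory is empty, and a finitely generated free model cannot have an infinite basis. The image of an idempotent in~$\bfF_T$ is finitely generated, and it is free by~(K2). Therefore, idempotents split in~$\bfF_T$.

\begin{lemma}\label{lem:base}
The theory with unary operations~$s_{ij}\colon M_i\to M_j$ and~$r_{ij}\colon M_j\to M_i$ for~$i\neq j$, subject only to the equations~$r_{ij}s_{ij}=\id$, is a Kurosh theory.
\end{lemma}

\begin{proof}
Sums of models are disjoint unions, and so we only have to show that submodels of free models are free. The elements of a free model are the reduced terms: composable strings of operations, with no substring~$r_{ij}s_{ij}$, applied to a basis element. Call a term in a submodel~$B$ minimal if none of its proper subterms lies in~$B$. The outermost operation of a minimal term~$b$ is not an~$s_{ij}$, since we could apply~$r_{ij}$ to remove it. Hence~$wb$ is reduced for every reduced string~$w$ that can be applied to~$b$. Every element of~$B$ has this form in exactly one way, and so~$B$ is free on its minimal terms.
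\end{proof}

Let~$\bfG\subseteq\bfH$ be groupoids with the same objects. We say that~$\bfG$ is \emph{malnormal} in~$\bfH$ if the following holds: whenever~$g\neq\id$ is an automorphism in~$\bfG$ and~$\gamma$ is an arrow of~$\bfH$ such that~$\gamma g\gamma^{-1}$ is in~$\bfG$, then~$\gamma$ is in~$\bfG$. This relation is transitive.

Given a theory~$T$, let~$\bfG$ be the groupoid of isomorphisms between non-empty words. A \emph{tuple} in a model~$M$ is a morphism~$A\to M$ from a non-empty word. The groupoid~$\bfG$ acts on the tuples from the right. For~$\bfG\subseteq\bfH$ as above, let~$T[\bfH]$ be the theory obtained from~$T$ by adjoining the arrows of~$\bfH$ as morphisms, subject to the composition law of~$\bfH$ and to the identification of the two copies of~$\bfG$. Its models are the~$T$--models together with an extension of the action on tuples from~$\bfG$ to~$\bfH$.

\begin{proposition}\label{prop:Kurosh}
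If~$T$ is a Kurosh theory and~$\bfG$ is malnormal in~$\bfH$, then~$T[\bfH]$ is a Kurosh theory.
\end{proposition}

\begin{proof}
We write~$T'=T[\bfH]$, and we let~$L$ be the left adjoint to the forgetful functor from~$T'$--models to~$T$--models. The free~$T'$--models are the images of the free~$T$--models under~$L$.

\emph{Step 1: Recognizing sums.} Suppose that a~$T'$--model~$M$ decomposes, as a~$T$--model, into a sum
\begin{equation}\label{eq:standard}
M=R+\coprod_\lambda N_\lambda+\coprod_{n\geqslant1}\coprod_{j\in J_n}A_j
\end{equation}
of free~$T$--models, where the~$N_\lambda$ are~$T'$--submodels and the~$A_j$ are non-empty words. Let~$y_j\colon A_j\to M$ be the inclusions, viewed as tuples. Let~$M_n$ be the sum of~$R$, the~$N_\lambda$, and the~$A_j$ with~$j\in J_1\cup\dots\cup J_n$. We call the decomposition \emph{standard} if every~$\bfH$--orbit~$O$ of tuples that does not lie in one of the~$N_\lambda$ contains a tuple~$x_O$ with the following properties.
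\begin{enumerate}[label=\normalfont(\alph*),nosep]
\item The stabilizer of~$x_O$ in~$\bfH$ is contained in~$\bfG$.
\item The orbit~$O$ is the union of the~$\bfG$--orbits of~$x_O$ and of those~$y_j$ that belong to~$O$.
\item If~$y_j\in O$ and~$j\in J_{n+1}$, then~$x_O$ lies in~$M_n$.
\end{enumerate}
We claim that in this case~$M=LR+\coprod_\lambda N_\lambda$ as a sum of~$T'$--models.

Let~$M'$ be a~$T'$--model, and suppose that we are given a~$T$--morphism~$R\to M'$ and~$T'$--morphisms~$N_\lambda\to M'$. These define a~$T$--morphism~$f$ on~$M_0$. Suppose that~$f$ is defined on~$M_n$, and let~$j\in J_{n+1}$. By~(K1), the tuple~$y_j$ lies in no~$N_\lambda$, so that~$y_j=x_O\gamma$ for some~$O$ and~$\gamma$. By~(c), we can extend~$f$ over~$A_j$ by setting~$fy_j=(fx_O)\gamma$, and every~$T'$--morphism has to satisfy this equation. By induction, we get a~$T$--morphism~$f\colon M\to M'$, which is the only candidate. By~(a), the rule~$x_O\gamma\mapsto(fx_O)\gamma$ is a well-defined~$\bfH$--equivariant map on~$O$. It agrees with the~$\bfG$--equivariant map induced by~$f$ on~$x_O$ and on the~$y_j$ in~$O$. By~(b), it does so on all of~$O$. Thus~$f$ is a~$T'$--morphism, and the claim follows.

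\emph{Step 2: Constructing sums.} Let~$R$ be a free~$T$--model, and let the~$N_\lambda$ be~$T'$--models that are free as~$T$--models. We construct a~$T'$--model with a standard decomposition~\eqref{eq:standard}. Let~$M_0$ be the sum of~$R$ and the~$N_\lambda$ as~$T$--models, and let~$Z_0$ be the set of tuples that lie in some~$N_\lambda$. The~$N_\lambda$ are disjoint by~(K1), so that~$\bfH$ acts on~$Z_0$.

Suppose that we have a free~$T$--model~$M_n$ and a~$\bfG$--invariant set~$Z_n$ of its tuples on which the action has been extended to~$\bfH$. Let~$Y_n$ be the~$\bfG$--set of the remaining tuples of~$M_n$. The induced~$\bfH$--set decomposes as a~$\bfG$--set into
\[
Y_n\times_\bfG\bfH=Y_n\sqcup Y_n',
\]
where~$Y_n'$ consists of the classes~$[x,\gamma]$ with~$\gamma$ not in~$\bfG$. If~$g$ in~$\bfG$ fixes such a class, then~$\gamma g\gamma^{-1}$ is in~$\bfG$, and so~$g=\id$ by malnormality. Thus~$\bfG$ acts freely on~$Y_n'$. Choose representatives for the~$\bfG$--orbits in~$Y_n'$, indexed by a set~$J_{n+1}$. Let~$A_j$ be the word over which the~$j$--th representative lies, and set
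\[
M_{n+1}=M_n+\coprod_{j\in J_{n+1}}A_j.
\]
By~(K1), the model~$M_n$ embeds in~$M_{n+1}$, and the new inclusions~$y_j$ are injective, with non-empty images that are disjoint from each other and from~$M_n$. Therefore, the~$\bfG$--orbits of the~$y_j$ form a copy of~$Y_n'$ that contains no tuple of~$M_n$. This extends the action of~$\bfH$ to the set~$Z_{n+1}=Z_n\sqcup Y_n\sqcup Y_n'$ of tuples of~$M_{n+1}$.

Every tuple of the union~$M$ of the~$M_n$ belongs to some~$Z_n$, and so~$M$ is a~$T'$--model. Every~$\bfH$--orbit~$O$ outside of~$Z_0$ is an orbit of some~$Y_n\times_\bfG\bfH$, and any~$x_O\in O\cap Y_n$ satisfies~(a),~(b), and~(c).

By Step~1, the model~$M$ is the sum~$LR+\coprod_\lambda N_\lambda$. The case without any~$N_\lambda$ shows that free~$T'$--models are free as~$T$--models. We can therefore take the~$N_\lambda$ to be arbitrary free~$T'$--models and~$R$ to be empty. This proves~(K1) for~$T'$.

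\emph{Step 3: Submodels.} Let~$M$ be as in Step~2, and let~$B$ be a~$T'$--submodel. Property~(K2) for~$T$ gives decompositions
\begin{align*}
B\cap M_0&=R_0+(B\cap R)+\coprod_\lambda(B\cap N_\lambda),\\
B\cap M_{n+1}&=R_{n+1}+(B\cap M_n)+\coprod_{j\in J_{n+1}}(B\cap A_j)
\end{align*}
into free~$T$--models. Let~$R_B$ be the sum of~$B\cap R$, of all~$R_n$, and of the~$B\cap A_j$ for those~$j$ with~$A_j\not\subseteq B$. This is a free~$T$--model, and
\[
B=R_B+\coprod_\lambda(B\cap N_\lambda)+\coprod_{n\geqslant1}\ \coprod_{j\in J_n,\,A_j\subseteq B}A_j.
\]
We check that this decomposition is standard. An~$\bfH$--orbit~$O$ of tuples of~$B$ is also an~$\bfH$--orbit of tuples of~$M$. If it lies in no~$N_\lambda$, then~$x_O$ and all the~$y_j$ in~$O$ lie in~$B$, so that~(a) and~(b) are inherited. So is~(c), since the~$n$--th stage of the new decomposition contains~$B\cap M_n$. By Step~1, we have~$B=LR_B+\coprod_\lambda(B\cap N_\lambda)$ as~$T'$--models.

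The case without any~$N_\lambda$ shows that submodels of free~$T'$--models are free. The case where~$R$ is empty and the~$N_\lambda$ are free then gives the decomposition in~(K2); the summand~$LR_B$ embeds in~$B$ by~(K1).
\end{proof}

The next result supplies the malnormal extensions.

\begin{lemma}\label{lem:malnormal}
Every functor~$\bfG\to\overline\bfG$ between groupoids that is the identity on objects factors as a malnormal inclusion~$\bfG\subseteq\bfH$, followed by a full functor~$\bfH\to\overline\bfG$ that induces homology isomorphisms on automorphism groups.
\end{lemma}

\begin{proof}
We first treat a homomorphism~$G\to\overline G$ of groups. By~\ref{F:KT}, we can embed~$G$ in an acyclic group~$A$. We set~$\Gamma=\overline G\times A$, so that the diagonal homomorphism~$G\to\Gamma$ is injective. Let~$H_0=G*\Gamma$, with its evident surjection onto~$\Gamma$. Given~$H_n\to\Gamma$ with kernel~$N_n$, we embed~$N_n$ in an acyclic group~$A_n$, we set
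\[
H_{n+1}=H_n*_{N_n}A_n,
\]
and we extend the homomorphism to~$\Gamma$ trivially over~$A_n$. Let~$H$ be the union of the~$H_n$. Since~$N_n\leqslant A_n\leqslant N_{n+1}$, the kernel of~$H\to\Gamma$ is the increasing union of the~$A_n$, and this group is acyclic. Hence the surjections~$H\to\Gamma\to\overline G$ are homology isomorphisms.

Suppose that~$1\neq g\in G$ and~$\gamma\in H_{n+1}$ satisfy~$\gamma g\gamma^{-1}\in G$. Consider the Bass--Serre tree of the amalgam~\cite{Serre}, and let~$v$ be the vertex with stabilizer~$H_n$. The element~$g$ fixes both~$v$ and~$\gamma^{-1}v$. It fixes no edge, because its image in~$\Gamma$ is non-trivial, whereas the edge stabilizers are the conjugates of~$N_n$. Therefore, the two vertices coincide, and~$\gamma\in H_n$. By descending induction, we get~$\gamma\in H_0$. Free factors are malnormal, so that~$\gamma\in G$.

In the general case, we can assume that~$\overline\bfG$ is connected, with set~$S$ of objects. Let~$\bfJ(S)$ be the contractible groupoid on~$S$. A choice of a maximal tree in each component identifies~$\bfG$ with~$\coprod_\nu G_\nu\times\bfJ(S_\nu)$ for some groups~$G_\nu$ and a partition~$(S_\nu)$ of~$S$. We extend the images of these trees to a maximal tree in~$\overline\bfG$. This identifies~$\overline\bfG$ with~$\overline G\times\bfJ(S)$ in such a way that the functor is given by homomorphisms~$G_\nu\to\overline G$. Let~$G$ be the free product of the~$G_\nu$. By the normal form for free products, the groupoid~$\bfG$ is malnormal in~$G\times\bfJ(S)$. We can now apply the first part to~$G\to\overline G$ and take~$\bfH=H\times\bfJ(S)$.
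\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Let~$\overline\bfG$ be the groupoid whose objects are the non-empty words and whose arrows are the isomorphisms in~$\bfD$ between the corresponding sums of the~$P_i$. Let~$T^{(0)}$ be the theory of Lemma~\ref{lem:base}. It is the universal theory in which the letters are retracts of one another, and so a choice of retractions between the~$P_i$ defines a sum-preserving functor~$\Phi_0\colon\bfF_{T^{(0)}}\to\bfD$.

Suppose that we have a Kurosh theory~$T^{(n)}$ with such a functor~$\Phi_n$. Let~$\bfG_n$ be its groupoid of isomorphisms between non-empty words. We factor the induced functor~$\bfG_n\to\overline\bfG$ through a groupoid~$\bfH_n$ as in Lemma~\ref{lem:malnormal}, and we set~$T^{(n+1)}=T^{(n)}[\bfH_n]$. This is a Kurosh theory by Proposition~\ref{prop:Kurosh}, and the functor~$\bfH_n\to\overline\bfG$ determines an extension~$\Phi_{n+1}$ of~$\Phi_n$. Let~$\bfF$ be the colimit of the categories~$\bfF_{T^{(n)}}$, and let~$\Phi$ be the colimit of the~$\Phi_n$.

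The groupoid of isomorphisms between non-empty words in~$\bfF$ is the colimit of the sequence
\[
\bfG_0\longrightarrow\bfH_0\longrightarrow\bfG_1\longrightarrow\bfH_1\longrightarrow\cdots
\]
of groupoids over~$\overline\bfG$. Computing it with the~$\bfH_n$, we see that its functor to~$\overline\bfG$ is full and induces homology isomorphisms on automorphism groups. A sum of objects is initial only if all of its terms are, so that~$\Phi$ sends no non-empty word to an initial object. This proves~(2), and it identifies the non-initial objects of~$\bfF$.

Every idempotent in~$\bfF$ comes from an idempotent at a finite stage, where it splits. Since the letters are retracts of one another, every word is a retract of a multiple of any given letter, and every non-empty word retracts onto each of its letters. This proves~(1).
\end{proof}


\section{The K-theory spectra of a Morita class}\label{sec:proofs}

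We can now prove the results from the introduction. Note first that, in the situation of Theorem~\ref{thm:resolution}, Lemma~\ref{lem:cofinal} shows that~$\Phi$ induces an equivalence
\begin{equation}\label{eq:compare}
\rmK(\rmT(\bfF,A))\simeq\rmK(\rmT(\bfD,\Phi A))
\end{equation}
for every word~$A$.

\begin{proof}[Proof of Theorem~\ref{thmABC:classification}]
The spectrum~$\rmK(S)$ is connective, and~$\rmK_0(S)$ is generated by~$[S_1]$. The subgroups of finite index are the~$n\rmK_0(S)$ with~$n\geqslant1$. By Corollary~\ref{cor:cofinal}, the corresponding restrictions of~$\rmK(S)$ are the K-theory spectra of the matrix theories~$\rmM_n(S)$, which are Morita equivalent to~$S$. Thus both conditions are necessary.

For the converse, we index the members~$X_i$ of~$\mathcal X$ by a well-ordered set~$I$, and we choose generators~$x_i$ of the groups~$\pi_0X_i$. We construct a chain of scissors categories~$\bfC_i$, each an ideal in the later ones, by transfinite recursion. Let~$\bfC_{<i}$ be the union of the~$\bfC_j$ with~$j<i$, or the trivial category if~$i$ is minimal. We obtain~$\bfC_i$ by applying Theorem~\ref{thm:realization} to the \emph{zero} map~$\rmK(\bfC_{<i})\to X_i$. Then~$\rmK(\bfC_i)\simeq X_i$, and there is a universal object~$P_i$ of~$\bfC_i$ with class~$x_i$. The objects~$P_j$ with~$j<i$ have class zero in~$\rmK_0(\bfC_i)$.

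Another application of Theorem~\ref{thm:realization} embeds the union of all~$\bfC_i$ as an ideal in a scissors category~$\bfC$ with a universal object. Let~$\bfC\to\bfD$ be as in Theorem~\ref{thm:retracts}. In~$\bfD$, the objects~$P_i$ are non-initial and retracts of one another. Let~$\Phi\colon\bfF\to\bfD$ be the functor that Theorem~\ref{thm:resolution} provides for this family. By Lemma~\ref{lem:Morita}, the theories~$\rmT(\bfF,A)$ for the non-empty words~$A$ are precisely the members of one Morita class.

Let~$i$ be the largest letter in~$A$, and suppose that it occurs~$n\geqslant1$ times. Then~$P=\Phi A$ is an object of~$\bfC_i$. It is universal there, because it has~$P_i$ as a summand, and its class is~$nx_i$. The multiples of~$P$ have the same isomorphisms in~$\bfC_i$, in~$\bfC$, and in~$\bfD$. By~\eqref{eq:compare} and Corollary~\ref{cor:cofinal}, we get
\[
\rmK(\rmT(\bfF,A))\simeq\rmK(\rmT(\bfD,P))\simeq\rmK(\rmT(\bfC_i,P))\simeq X_i|n\pi_0X_i.
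\]
This spectrum belongs to~$\mathcal X$ by condition~(2). The word with the single letter~$i$ gives~$X_i$, and so all members of~$\mathcal X$ occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmABC:higher}]
Connected infinite loop spaces correspond to connective spectra with~$\pi_0=0$, and Theorem~\ref{thmABC:classification} applies to any non-empty set of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmABC:free}]
Let~$X$ be the given spectrum. By Theorem~\ref{thm:realization}, there is a scissors category~$\bfD$ with~$\rmK(\bfD)\simeq X$ and a universal object~$P$ whose class generates~$\pi_0X$. We apply Theorem~\ref{thm:resolution} to the family that consists of~$P$ alone. The result is a one-sorted theory~$T$ such that idempotents split in~$\bfF_T$. This says that its finitely generated projective models are free. We have~$\rmK(T)\simeq X$ by~\eqref{eq:compare} and Corollary~\ref{cor:cofinal}.
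\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmABC:projective}]
For each~$i$, we choose a scissors category~$\bfC_i$ with~$\rmK(\bfC_i)\simeq X_i$ and a universal object~$P_i$ whose class generates~$\pi_0X_i$. Then~$\rmK(\rmT(\bfC_i,P_i))\to\rmK(\bfC_i)$ is an equivalence. The families of objects of the~$\bfC_i$ in which all but finitely many members are initial form a scissors category. It is the filtered union of the finite products of the~$\bfC_i$, so that its K-theory is~$\bigvee_iX_i$. We apply Theorem~\ref{thm:realization} to the map~$(f_i)\colon\bigvee_iX_i\to Y$ to get a category~$\bfC$, and then Theorem~\ref{thm:retracts} to get a category~$\bfD$. We have~$\rmK(\bfD)\simeq Y$, and the map~$\rmK(\rmT(\bfD,P_i))\to\rmK(\bfD)$ is identified with~$f_i$.

This time, we apply Theorem~\ref{thm:resolution} to the family of \emph{all} non-initial objects of a small model of~$\bfD$. Let~$A_i$ be the letter that corresponds to~$P_i$, and set~$T^i=\rmT(\bfF,A_i)$. By Lemma~\ref{lem:Morita}, these theories are Morita equivalent, and~$\bfP\simeq\bfF$. In the commutative square
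\[
\xymatrix{
\rmK(T^i)\ar[r]\ar[d]&\rmK(\bfF)\ar[d]\\
\rmK(\rmT(\bfD,P_i))\ar[r]&\rmK(\bfD),
}
\]
the left map is an equivalence by~\eqref{eq:compare}. The right map is one by Lemma~\ref{lem:cofinal}, because~$\Phi$ is now essentially surjective.
\end{proof}

\begin{remark}
The theories constructed here have infinitely many operations, and we have made no attempt to bound their number. Our arguments do not decide which spectra, or which sets of spectra, can be realized by finitely presented theories.
\end{remark}


\end{document}
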